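\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\tl}[1]{\widetilde{#1}}

\title{Milnor fibers over singular toric varieties\\ and face polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

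\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Matsui and Takeuchi for the monodromy zeta function of a non-degenerate polynomial on an affine toric variety. It needs no modification of the variety and no constructible sheaves. The Milnor fibration is glued from those of the face polynomials, whose monodromies have finite order. The method also gives their formula for complete intersections.
\end{abstract}

\section{Introduction}\label{sec:1}

Varchenko \cite{Varchenko} computed the monodromy zeta function of a non-degenerate polynomial on $\CC^n$ from its Newton polyhedron, and Kirillov \cite{Kirillov} and Oka \cite{Oka-book} did the same for complete intersections. Matsui and Takeuchi \cite{M-T} extended these results to arbitrary affine toric varieties. Their proof normalizes and resolves each orbit closure, computes zeta functions of nearby cycles at the points of the exceptional fiber, and integrates them by a sheaf-theoretical form of A'Campo's formula \cite{ACampo}. The survey \cite{Takeuchi} takes the same route. Motivic versions rest on toroidal modifications (Steenbrink \cite{Steenbrink}) or on logarithmic geometry (Bultot and Nicaise \cite{B-N}). In this paper we prove the formula by working on the singular variety itself.

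To state it, let $\SS\ni 0$ be a finitely generated subsemigroup of a lattice $M\simeq\ZZ^n$ whose convex hull $K$ is a strongly convex cone of dimension $n$. The toric variety $X=\Spec\CC[\SS]$ need not be normal. Let $0\in X$ be its torus fixed point, and let $f=\sum_{v\in A}a_vx^v$, where $A\subset\SS\setminus\{0\}$ is finite and non-empty and all $a_v\neq0$. Write $F_0$ for the Milnor fiber of $f$ at $0$ and $\Phi_j$ for the monodromy on $H^j(F_0;\CC)$, and put
\[
\zeta_{f,0}(t)=\prod_{j\geq0}\det(\id-t\Phi_j)^{(-1)^j}.
\]
The Newton polyhedron of $f$ is $\Gamma_+(f)=\conv(A)+K$. For a face $\Delta$ of $K$ let $M_\Delta$ be the lattice generated by $\SS\cap\Delta$. If $\Delta$ meets $\Gamma_+(f)$, let $\gamma_1^\Delta,\dots,\gamma_{n(\Delta)}^\Delta$ be the compact faces of $\Gamma_+(f)\cap\Delta$ of dimension $\dim\Delta-1$. Let $u_i^\Delta\in M_\Delta^*$ be the primitive inner conormal of $\gamma_i^\Delta$, and $d_i^\Delta>0$ its value on $\gamma_i^\Delta$. The volume $\Vol_\ZZ(\gamma_i^\Delta)$ is normalized by $M_\Delta$, and a point has $0$-dimensional volume $1$.

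\begin{theorem}[{\cite[Theorem 1.1]{M-T}}]\label{thm:main}
If $f$ is non-degenerate (Definition \ref{dfn:nd}), then
\[
\zeta_{f,0}(t)=\prod_{\Gamma_+(f)\cap\Delta\neq\emptyset}\ \prod_{i=1}^{n(\Delta)}
\bigl(1-t^{d_i^\Delta}\bigr)^{(-1)^{\dim\Delta-1}\Vol_\ZZ(\gamma_i^\Delta)}.
\]
\end{theorem}

The idea is as follows. For a compact face $\gamma$ of $\Gamma_+(f)$, let $U_\gamma$ be the open set of points near $0$ at which the monomials outside $\gamma$ are negligible. These sets cover the complement of $f^{-1}(0)$ near $0$, and $U_\gamma\cap U_{\gamma'}=U_{\gamma\cap\gamma'}$. On $U_\gamma$, a small displacement along the torus orbits turns $f$ into its face polynomial $f_\gamma$. It is obtained from a differential equation in the Lie algebra of the torus, so the singularities of $X$ play no role. Since $f_\gamma$ is weighted homogeneous, its monodromy has finite order, and its Lefschetz numbers are Euler characteristics of fixed point sets. The Mayer--Vietoris sequence finishes the proof. We pass to infinite cyclic covers and let the $U_\gamma$ shrink, so that no transversality along their boundaries has to be checked.

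The results we quote are the Milnor--L\^e fibration theorem, two standard facts on Euler characteristics, and the Bernstein--Khovanskii--Kouchnirenko theorem, which \cite{M-T} also quotes. They are stated in Section \ref{sec:2}, and the proof occupies Section \ref{sec:4}. In Section \ref{sec:5} we obtain in the same way the formula for complete intersections \cite[Theorem 3.12]{M-T}. We do not treat the extension to sheaf coefficients in \cite[Section 5]{M-T}.

Several ingredients have precedents. The closest is Oka's proof of Varchenko's formula in \cite{Oka-mixed}, where $f$ is deformed linearly to $f_\gamma$ on truncated tubular neighborhoods of the strata of a toric resolution. Regions where one face dominates are the basis of Viro's patchworking \cite{Viro}. Our differential equation is Moser's trick \cite{Moser}, controlled by the Newton polyhedron in the spirit of Damon and Gaffney \cite{D-G}. The fixed point method for weighted homogeneous polynomials is Milnor's \cite[\S9]{Milnor}, and the splitting into orbits comes from \cite{M-T}. What we add is the gluing formula on $X$ itself (Theorem \ref{thm:glue}) with its direct proof. It replaces the resolution, the local computations at normal crossings, and A'Campo's formula.

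\section{Preliminary notions and results}\label{sec:2}

Cohomology is singular cohomology with complex coefficients. For a finite-dimensional graded vector space $H$ with an automorphism $\Phi$, put $\Lambda_\ell(H)=\sum_j(-1)^j\tr(\Phi^\ell|H^j)$ for $\ell\geq1$. These Lefschetz numbers are additive in long exact sequences, and
\[
\zeta(t):=\prod_j\det(\id-t\Phi|H^j)^{(-1)^j}=\exp\Bigl(-\sum_{\ell\geq1}\Lambda_\ell(H)\frac{t^\ell}{\ell}\Bigr).
\]
Consequently
\begin{equation}\label{eq:zeta}
\zeta(t)=\prod_i(1-t^{d_i})^{e_i}\quad\Longleftrightarrow\quad
\Lambda_\ell(H)=\sum_{i\,:\,d_i\mid\ell}d_ie_i\ \text{ for all }\ell\geq1.
\end{equation}

\begin{definition}
For a continuous function $g\colon V\to\CC$ put
\[
\tl V=\{(x,w)\in V\times\CC \mid g(x)=e^w\}.
\]
This is an infinite cyclic cover of $V\setminus g^{-1}(0)$, with deck transformation $w\mapsto w-2\pi\ii$. For a family $U=(U(\delta))_{0<\delta\leq1}$ of subsets of $V$ which shrink as $\delta\to0$, we set
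\[
H^*(U;g)=\varinjlim_{\delta\to0}H^*\bigl(\tl{U(\delta)}\bigr),
\]
with the automorphism induced by the deck transformation. For a subspace $C\subset V$, the pairs $(U(\delta),U(\delta)\cap C)$ define $H^*(U,C;g)$ in the same way.
\end{definition}

By the Milnor--L\^e fibration theorem, the cyclic cover of a Milnor tube is the product of the Milnor fiber and a half-plane. We use the theorem in the following standard form.

\begin{proposition}[{see \cite[Proposition 4.2.2]{Dimca}, \cite[Section 2]{Takeuchi}}]\label{prp:milnor}
Let $g$ be a regular function on an affine variety, vanishing at a point $0$, and let the sets $B(\delta)$ form a basis of neighborhoods of $0$. Then $H^*(B;g)$, with its automorphism, is isomorphic to the cohomology of the Milnor fiber of $g$ at $0$, with its monodromy.
\end{proposition}

\begin{lemma}\label{lem:MV}
Let $U_1,\dots,U_r$ be shrinking families of open subsets of $V$, and put $U=\bigcup_jU_j$ and $U_J=\bigcap_{j\in J}U_j$. If $H^*(U_J;g)$ is finite-dimensional for all $J\neq\emptyset$, then so is $H^*(U;g)$, and
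\[
\Lambda_\ell(H^*(U;g))=\sum_{J\neq\emptyset}(-1)^{\sharp J-1}\Lambda_\ell(H^*(U_J;g)).
\]
The same holds relative to a subspace $C$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence of the covers commutes with the deck transformation and stays exact in the direct limit. This is the case $r=2$, and the general case follows by induction.
\end{proof}

The next two facts are classical. For (i) see \cite[Section 4.5]{Fulton}. Statement (ii) is the Hopf trace formula for an invariant triangulation; see \cite{Brown}.

\begin{proposition}\label{prp:euler}
Let $Z$ be a quasi-projective complex variety.
\begin{enumerate}
\item The Euler characteristic $\chi(Z)$ is additive over finite partitions of $Z$ into locally closed subvarieties.
\item If $h$ is an automorphism of $Z$ of finite order, the Lefschetz number of $h$ on $H^*(Z)$ is the Euler characteristic of its fixed point set.
\end{enumerate}
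\end{proposition}

For a Laurent polynomial $q$ and a linear form $u$ on the space of exponents, let $q^u$ be the sum of the terms of $q$ on whose exponents $u$ is smallest. We write $\Vol_\ZZ(P_1^{\alpha_1},\dots,P_p^{\alpha_p})$ for the normalized mixed volume in which $P_j$ is repeated $\alpha_j$ times. It vanishes if $P_1+\dots+P_p$ has dimension less than $\sum\alpha_j$, and the $0$-dimensional mixed volume is $1$.

\begin{theorem}[\cite{Kouchnirenko}, \cite{Khovanskii}]\label{thm:BKK}
Let $q_1,\dots,q_p$ be non-zero Laurent polynomials on $(\CC^*)^n$ with Newton polytopes $P_1,\dots,P_p$. Suppose that for every $u$, including $u=0$, the differentials of $q_1^u,\dots,q_p^u$ are linearly independent at their common zeros in $(\CC^*)^n$. Then
\[
\chi(\{q_1=\dots=q_p=0\})=(-1)^{n-p}\sum_{\substack{\alpha_1,\dots,\alpha_p\geq1\\ \alpha_1+\dots+\alpha_p=n}}\Vol_\ZZ(P_1^{\alpha_1},\dots,P_p^{\alpha_p}).
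\]
\end{theorem}

The formula is also true for $p=0$, when it says that $\chi((\CC^*)^n)$ is $1$ for $n=0$ and $0$ otherwise.

\section{Milnor fibers over singular toric varieties}\label{sec:3}

We may replace $M$ by the lattice generated by $\SS$. A point of $X$ is a homomorphism $v\mapsto x^v$ from $\SS$ to $(\CC,\cdot)$ with $x^0=1$. The torus $T=\Hom(M,\CC^*)$ is dense in $X$, and its orbits are the sets
\[
T_\Delta=\{x\in X\mid x^v\neq0\Leftrightarrow v\in\Delta\}=\Hom(M_\Delta,\CC^*)
\]
for the faces $\Delta$ of $K$ (see \cite[Chapter 5]{G-K-Z}). The restriction map $T\to T_\Delta$ is a surjective submersion. A vector $z\in M_\CC^*$ acts on $X$ by $(e^zx)^v=e^{\langle z,v\rangle}x^v$. The logarithmic differential of $f$ is the continuous map
\[
Df\colon X\longrightarrow M_\CC,\qquad Df(x)=\sum_{v\in A}a_vx^v\cdot v .
\]
For any differentiable path $z(s)$ we have $\frac{d}{ds}f(e^{z}x)=\langle z',Df(e^zx)\rangle$.

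Fix a finite set $G$ of non-zero generators of $\SS$. We call $u\in M_\RR^*$ \emph{positive} if it is positive on $G$, and we write $A^u$ for the subset of $A$ on which $u$ is smallest. The compact faces of $\Gamma_+(f)$ are the polytopes $\gamma=\conv(A^u)$ with $u$ positive. The conditions on $u$ being rational, we may take $u$ integral and primitive. Put $f_\gamma=f^u$, and let $d>0$ be the value of $u$ on $\gamma$. Then
\begin{equation}\label{eq:homog}
f_\gamma(e^{wu/d}x)=e^wf_\gamma(x)\quad(w\in\CC),\qquad \langle u,Df_\gamma\rangle=d\cdot f_\gamma .
\end{equation}

\begin{definition}\label{dfn:nd}
The polynomial $f$ is \emph{non-degenerate} if for each compact face $\gamma$ the equation $f_\gamma=0$ defines a smooth reduced hypersurface of $T$, that is, $Df_\gamma\neq0$ at the zeros of $f_\gamma$ in $T$.
\end{definition}

By \eqref{eq:homog}, non-degeneracy implies that
\begin{equation}\label{eq:nd}
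Df_\gamma(b)\neq0\quad\text{for all compact faces $\gamma$ and all $b\in T$}.
\end{equation}
For each $\gamma$ choose an integral $u$ as above. The affine variety
\[
F_\gamma=\{x\in X\mid f_\gamma(x)=1\}
\]
carries the automorphism $h_\gamma=e^{2\pi\ii u/d}$ of finite order. Let $\Lambda_\ell(\gamma)$ be the Lefschetz number of $h_\gamma^\ell$ on $H^*(F_\gamma)$, and put $\Lambda_\ell(\emptyset)=0$. Theorem \ref{thm:main} will follow from the next result.

\begin{theorem}\label{thm:glue}
If $f$ is non-degenerate, then for all $\ell\geq1$
\[
\Lambda_\ell(H^*(F_0))=\sum_J(-1)^{\sharp J-1}\Lambda_\ell\Bigl(\bigcap_{\gamma\in J}\gamma\Bigr),
\]
where $J$ runs over the non-empty sets of compact faces of $\Gamma_+(f)$.
\end{theorem}

We now state the result for complete intersections. Let $f_1,\dots,f_k\in\CC[\SS]$ vanish at $0$, put $W=\{f_1=\dots=f_{k-1}=0\}\subset X$, and let $g=f_k|_W$. For a face $\Delta$ which meets $\Gamma_+(f_k)$, put
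\[
I(\Delta)=\{j<k\mid\Gamma_+(f_j)\cap\Delta\neq\emptyset\},\qquad m(\Delta)=\sharp I(\Delta)+1 .
\]
Let $f_j|_\Delta$ be the sum of the terms of $f_j$ with exponents in $\Delta$. It is the restriction of $f_j$ to $\overline{T_\Delta}$.

\begin{definition}\label{dfn:ndci}
The tuple $(f_1,\dots,f_k)$ is \emph{non-degenerate} if the following holds for each such $\Delta$, each $u\in M_\Delta^*$ positive on $\Delta\setminus\{0\}$, and both $J=I(\Delta)$ and $J=I(\Delta)\sqcup\{k\}$: the differentials of the polynomials $(f_j|_\Delta)^u$, $j\in J$, are linearly independent at their common zeros in $T_\Delta$.
\end{definition}

In \cite{M-T} the condition is imposed on the pull-backs to $T$, which is equivalent. In this setting $u_1^\Delta,\dots,u_{n(\Delta)}^\Delta\in M_\Delta^*$ denote the primitive inner conormals of the compact faces of dimension $\dim\Delta-1$ of the Minkowski sum $\sum_{j\in I(\Delta)\sqcup\{k\}}(\Gamma_+(f_j)\cap\Delta)$, and $d_i^\Delta$ is the minimum of $u_i^\Delta$ on $\Gamma_+(f_k)\cap\Delta$. Let $P_1,\dots,P_m$, with $m=m(\Delta)$, be the Newton polytopes of the $(f_j|_\Delta)^{u_i^\Delta}$ for $j\in I(\Delta)\sqcup\{k\}$, the last one belonging to $j=k$. Using the lattice $M_\Delta\cap(u_i^\Delta)^\perp$, put
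\begin{equation}\label{eq:K}
K_i^\Delta=\sum_{\substack{\alpha_1,\dots,\alpha_{m-1}\geq1,\ \alpha_m\geq0\\ \alpha_1+\dots+\alpha_m=\dim\Delta-1}}\Vol_\ZZ(P_1^{\alpha_1},\dots,P_m^{\alpha_m}).
\end{equation}
The sum is empty if $\dim\Delta<m(\Delta)$.

\begin{theorem}[{\cite[Theorem 3.12]{M-T}}]\label{thm:ci}
If $(f_1,\dots,f_k)$ is non-degenerate, then
\[
\zeta_{g,0}(t)=\prod_{\substack{\Gamma_+(f_k)\cap\Delta\neq\emptyset\\ \dim\Delta\geq m(\Delta)}}\ \prod_{i=1}^{n(\Delta)}\bigl(1-t^{d_i^\Delta}\bigr)^{(-1)^{\dim\Delta-m(\Delta)}K_i^\Delta}.
\]
\end{theorem}

\section{Proof of Theorems \ref{thm:glue} and \ref{thm:main}}\label{sec:4}

Fix a basis of $M$. It defines norms and complex conjugation on $M_\CC\simeq M_\CC^*\simeq\CC^n$. For a finite set $E\subset\SS$ put $|x|_E=\max_{v\in E}|x^v|$. The sets $B(\delta)=\{x\in X\mid |x|_G<\delta\}$ form a basis of neighborhoods of $0$. For a compact face $\gamma$, possibly empty, and $0<\delta\leq1$, put
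\[
U_\gamma(\delta)=\bigl\{x\in B(\delta)\ \big|\ |x|_A>0,\ \ |x^v|<\delta|x|_A\text{ for all }v\in A\setminus\gamma\bigr\}.
\]
These sets are open, and clearly
\begin{equation}\label{eq:cap}
U_\gamma(\delta)\cap U_{\gamma'}(\delta)=U_{\gamma\cap\gamma'}(\delta),\qquad U_\emptyset(\delta)=\emptyset .
\end{equation}

We begin with the familiar description of limits of monomials (cf.\ \cite[Chapter 5]{G-K-Z}). Only the case $k=1$ is needed in this section.

\begin{lemma}\label{lem:limit}
Let $A_1,\dots,A_k\subset\SS$ be finite and non-empty, and let $x_\nu\to0$ in $X$ with $|x_\nu|_{A_j}>0$ for all $j$ and $\nu$. After passing to a subsequence, there are a positive $u$ and a point $b\in T$ such that, for each $j$, the points $[x_\nu^v]_{v\in A_j}\in\PP(\CC^{A_j})$ converge to the point with coordinates $b^v$ for $v\in A_j^u$ and $0$ for $v\notin A_j^u$.
\end{lemma}

\begin{proof}
By density we may assume that $x_\nu\in T$, and by compactness that the $k$ sequences converge. Let $E_j\subset A_j$ index the non-zero coordinates of the $j$-th limit. Define $u_\nu\in M_\RR^*$ by $\langle u_\nu,v\rangle=-\log|x_\nu^v|$. Then $u_\nu\to+\infty$ on $G$. For $v'\in E_j$, the sequence $\langle u_\nu,v-v'\rangle$ is bounded if $v\in E_j$ and tends to $+\infty$ if $v\in A_j\setminus E_j$. By linear algebra, we can subtract a bounded sequence from $u_\nu$ to obtain $u'_\nu$ which is constant on each $E_j$. For a fixed large $\nu$, the form $u=u_\nu'$ is positive and $A_j^u=E_j$. The points $b_\nu=e^{u'_\nu}x_\nu$ stay in a compact subset of $T$ and satisfy $[b_\nu^v]_{v\in E_j}=[x_\nu^v]_{v\in E_j}$. Take for $b$ one of their limit points.
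\end{proof}

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item For each $\delta$ there is $\delta'>0$ such that $B(\delta')\setminus f^{-1}(0)\subset\bigcup_\gamma U_\gamma(\delta)$.
\item If $f$ is non-degenerate, there is $c>0$ such that $|Df(x)|\geq 2c|x|_A$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If either statement fails, it fails along a sequence $x_\nu\to0$ with $|x_\nu|_A>0$. Apply Lemma \ref{lem:limit} to $A$ and put $\gamma=\conv(A^u)$. Then $x_\nu\in U_\gamma(\delta)$ for large $\nu$, and $|Df(x_\nu)|/|x_\nu|_A$ tends to $|Df_\gamma(b)|/|b|_{A^u}$, which is non-zero by \eqref{eq:nd}. In both cases this is a contradiction.
\end{proof}

From now on $f$ is non-degenerate and $\gamma\neq\emptyset$. The isomorphisms in the next two propositions commute with the automorphisms.

\begin{proposition}\label{prp:moser}
We have $H^*(U_\gamma;f)\simeq H^*(U_\gamma;f_\gamma)$.
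\end{proposition}

\begin{proof}
Put $r=f-f_\gamma$ and $f_s=f_\gamma+sr$ for $s\in[0,1]$. On $U_\gamma(\delta)$, both $|r|$ and $|Dr|$ are at most a constant times $\delta|x|_A$. By Lemma \ref{lem:cover} (ii), we therefore have $|Df_s|\geq c|x|_A>0$ on $U_\gamma(\delta)$ for small $\delta$. Hence the vector
\[
\xi_s(x)=-r(x)\,\frac{\overline{Df_s(x)}}{|Df_s(x)|^2}\in M_\CC^*
\]
is defined there and satisfies $\langle\xi_s,Df_s\rangle=-r$ and $|\xi_s|\leq C\delta$, with $C$ independent of $s$ and $\delta$. For $x\in U_\gamma(\delta)$ and $s_0\in\{0,1\}$, consider the differential equation
\begin{equation}\label{eq:ode}
z'(s)=\xi_s(e^{z(s)}x),\qquad z(s_0)=0
\end{equation}
in the vector space $M_\CC^*$. Its right side is a smooth function of $s$, $z$ and the parameters $x^v$, $v\in A$. Choose $\rho>0$ such that $|z|\leq\rho$ implies $|e^{\langle z,v\rangle}|\leq2$ for all $v\in G\cup(A-A)$. Then $e^zU_\gamma(\delta)\subset U_\gamma(2\delta)$ for $|z|\leq\rho$. If $\delta$ is small and $2C\delta<\rho$, the solution has speed less than $\rho$ while $|z|\leq\rho$. So it exists on all of $[0,1]$, stays in this ball, and depends continuously on $x$. Along it,
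\[
\frac{d}{ds}f_s(e^{z}x)=r(e^zx)+\langle z',Df_s(e^zx)\rangle=0 .
\]
Put $\varphi(x)=e^{z(1)}x$ for $s_0=0$, and $\psi(x)=e^{z(0)}x$ for $s_0=1$. These are continuous maps $U_\gamma(\delta)\to U_\gamma(2\delta)$ with
\[
f\circ\varphi=f_\gamma,\qquad f_\gamma\circ\psi=f .
\]
By uniqueness of solutions, $\varphi\circ\psi$ and $\psi\circ\varphi$ are the inclusion $U_\gamma(\delta)\subset U_\gamma(4\delta)$ for small $\delta$. The lifts $\varphi\times\id_\CC$ and $\psi\times\id_\CC$ to the covers commute with the deck transformations, and they induce mutually inverse maps on the direct limits.
\end{proof}

\begin{proposition}\label{prp:scale}
We have $H^*(U_\gamma;f_\gamma)\simeq H^*(F_\gamma)$, the automorphism on the right being induced by $h_\gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:homog}, the map $(y,w)\mapsto(e^{wu/d}y,w)$ identifies $F_\gamma\times\CC$ with the cover of $X$ defined by $f_\gamma$. The deck transformation becomes $(y,w)\mapsto(h_\gamma y,w-2\pi\ii)$. Since $\delta\leq1$, we may replace $|x|_A$ by $|x|_{A\cap\gamma}$ in the definition of $U_\gamma(\delta)$. Thus $e^{wu/d}y\in U_\gamma(\delta)$ if and only if
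\[
|y^v|\,e^{\frac{\langle u,v\rangle}{d}\re w}<\delta\quad(v\in G),\qquad
\frac{|y^v|}{|y|_{A\cap\gamma}}\,e^{\frac{\langle u,v\rangle-d}{d}\re w}<\delta\quad(v\in A\setminus\gamma).
\]
All the coefficients of $\re w$ are positive, and $y\neq0$. So these conditions say that $\re w<\theta_\delta(y)$ for a continuous function $\theta_\delta\colon F_\gamma\to\RR$. The projection from the cover of $U_\gamma(\delta)$ to $F_\gamma$ is therefore a homotopy equivalence. It is compatible with shrinking $\delta$, and it carries the deck transformation to $h_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Proposition \ref{prp:milnor} and Lemma \ref{lem:cover} (i) give
\[
H^*(F_0)\simeq H^*(B;f)\simeq H^*\bigl(\textstyle\bigcup_\gamma U_\gamma;f\bigr).
\]
Apply Lemma \ref{lem:MV}, and compute its terms by \eqref{eq:cap} and Propositions \ref{prp:moser} and \ref{prp:scale}.
\end{proof}

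It remains to count fixed points.

\begin{lemma}\label{lem:fixed}
For each compact face $\gamma$ we have
\[
\Lambda_\ell(\gamma)=\sum_{(\Delta,i)\,:\ \gamma_i^\Delta\subset\gamma,\ d_i^\Delta\mid\ell}(-1)^{\dim\Delta-1}\,d_i^\Delta\Vol_\ZZ(\gamma_i^\Delta).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prp:euler}, $\Lambda_\ell(\gamma)$ is the sum over $\Delta$ of the Euler characteristics of the fixed point sets of $h_\gamma^\ell$ in $F_\gamma\cap T_\Delta$. Put $\tau=\gamma\cap\Delta$. If $\tau=\emptyset$, then $F_\gamma\cap T_\Delta=\emptyset$. Otherwise $\tau$ is a compact face of $\Gamma_+(f)\cap\Delta$, and $F_\gamma\cap T_\Delta$ is defined in $T_\Delta$ by $f_\tau-1=0$. The initial forms of $f_\tau-1$ are $-1$, $f_\sigma$ or $f_\sigma-1$, for faces $\sigma$ of $\tau$. By \eqref{eq:nd} and the surjectivity of $T\to T_\Delta$, Theorem \ref{thm:BKK} applies and gives
\[
\chi(F_\gamma\cap T_\Delta)=(-1)^{\dim\Delta-1}\Vol_\ZZ(\conv(\tau\cup\{0\})).
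\]
This $(\dim\Delta)$-dimensional volume is $d_i^\Delta\Vol_\ZZ(\gamma_i^\Delta)$ if $\tau=\gamma_i^\Delta$ for some $i$, and $0$ otherwise. Note that $\tau=\gamma_i^\Delta$ if and only if $\gamma_i^\Delta\subset\gamma$, because $\dim\tau<\dim\Delta$.

The map $h_\gamma^\ell$ acts on $T_\Delta$ by a translation, so it fixes every point or none. If $\tau=\gamma_i^\Delta$, then $u/d=u_i^\Delta/d_i^\Delta$ on $M_\Delta$, since both forms equal $1$ on $\tau$. As $u_i^\Delta$ is primitive, the translation is then trivial exactly when $d_i^\Delta\mid\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute Lemma \ref{lem:fixed} into Theorem \ref{thm:glue}. A pair $(\Delta,i)$ with $d_i^\Delta\mid\ell$ occurs once for each non-empty set $J$ of compact faces containing $\gamma_i^\Delta$. There is at least one such face, namely $\gamma_i^\Delta$, so the signs $(-1)^{\sharp J-1}$ add up to $1$. Hence
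\[
\Lambda_\ell(H^*(F_0))=\sum_{(\Delta,i)\,:\ d_i^\Delta\mid\ell}(-1)^{\dim\Delta-1}\,d_i^\Delta\Vol_\ZZ(\gamma_i^\Delta),
\]
and \eqref{eq:zeta} gives the theorem.
\end{proof}

\section{Monodromy zeta functions of complete intersections}\label{sec:5}

In this section we prove Theorem \ref{thm:ci}. There is one new point. All monomials of an equation $f_j$ may vanish at a point where $f_k\neq0$, and their ratios need not be continuous there. We therefore treat one orbit at a time and record these ratios as extra coordinates.

\medskip\noindent\emph{Step 1: reduction to one orbit.}
Filter $X$ by closed unions of orbits, adding one orbit at a time. Let $X'\subset X''$ be consecutive terms, with $X''\setminus X'=T_\Delta$, and put
\[
H_\Delta=H^*(B\cap W\cap X'',X';f_k).
\]
If $\Gamma_+(f_k)\cap\Delta=\emptyset$, then $f_k=0$ on $T_\Delta$ and $H_\Delta=0$. By Proposition \ref{prp:milnor}, the exact sequences of pairs and \eqref{eq:zeta}, it suffices to show for the other faces that $H_\Delta$ is finite-dimensional and that
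\begin{equation}\label{eq:goal}
\Lambda_\ell(H_\Delta)=\sum_{i\,:\,d_i^\Delta\mid\ell}(-1)^{\dim\Delta-m(\Delta)}d_i^\Delta K_i^\Delta .
\end{equation}
Fix such a face. The $f_j$ with $j\notin I(\Delta)\sqcup\{k\}$ vanish on $\overline{T_\Delta}$. We discard them, restrict the others to $\overline{T_\Delta}$ and renumber them in order. From now on $\SS$, $G$, $M$, $T$, $X$, $n$, $k$ stand for $\SS\cap\Delta$, $G\cap\Delta$, $M_\Delta$, $T_\Delta$, $\overline{T_\Delta}$, $\dim\Delta$, $m(\Delta)$. Each $f_j=\sum_{v\in A_j}a_{j,v}x^v$ now has non-empty support $A_j$.

Embed $T$ in $X\times\prod_{j=1}^k\PP(\CC^{A_j})$ by the monomials, and let $Y$ be its closure. We write its points as $y=(x,p_1,\dots,p_k)$. The projection $\pi\colon Y\to X$ is proper, and $\pi^{-1}(T)=T$. Put $\partial Y=Y\setminus T$. The action of $e^z$ extends to $Y$, multiplying $p_{j,v}$ by $e^{\langle z,v\rangle}$, and it preserves $\partial Y$.

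For a positive $u$ and $s\in[0,1]$, let $a_{j,v}^s=a_{j,v}$ if $v\in A_j^u$, and $a^s_{j,v}=sa_{j,v}$ otherwise. Put
\begin{gather*}
L_j^s(p_j)=\sum_{v\in A_j}a_{j,v}^s\,p_{j,v},\qquad D_j^s(p_j)=\sum_{v\in A_j}a_{j,v}^s\,p_{j,v}\cdot v,\\
Y^s=\{y\in Y\mid L_j^s(p_j)=0\text{ for }j<k\},\qquad g^s(y)=\sum_{v\in A_k}a_{k,v}^sx^v .
\end{gather*}
The objects with $s=1$ do not depend on $u$. The map
\[
\pi\colon(Y^1,Y^1\cap\partial Y)\longrightarrow(W\cap X'',W\cap X')
\]
is proper and is bijective between the complements of the closed subspaces. This remains so over $B(\delta)$ and on the cyclic covers. Such a map of pairs of locally contractible metrizable spaces induces an isomorphism in cohomology, by strong excision \cite[Theorem 6.6.5]{Spanier}. Hence
\[
H_\Delta\simeq H^*(\pi^{-1}(B)\cap Y^1,\partial Y;g^1).
\]

\medskip\noindent\emph{Step 2: the covering.}
Let $|p_j|$ be the maximum norm. For $u$ positive put
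\[
U_u(\delta)=\bigl\{y\in\pi^{-1}(B(\delta))\ \big|\ |p_{j,v}|<\delta|p_j|\text{ for all $j$ and all }v\in A_j\setminus A_j^u\bigr\}.
\]
This depends only on the tuple $(A_1^u,\dots,A_k^u)$, and we choose one primitive integral $u$ for each of the finitely many tuples. If all the sets $A_j^u\cap A_j^{u'}$ are non-empty, they equal $A_j^{u+u'}$, and $U_u\cap U_{u'}=U_{u+u'}$. Otherwise $U_u\cap U_{u'}=\emptyset$.

By Lemma \ref{lem:limit}, for each point of $\pi^{-1}(0)$ there are a positive $u$ and $b\in T$ such that
\begin{equation}\label{eq:fiber}
p_{j,v}=b^v\quad(v\in A_j^u),\qquad p_{j,v}=0\quad(v\notin A_j^u).
\end{equation}
So the open sets $U_u(\delta)$ cover $\pi^{-1}(0)$. As $\pi$ is proper, they cover $\pi^{-1}(B(\delta'))$ for some $\delta'>0$. By Lemma \ref{lem:MV} we are reduced to the spaces
\[
H_u=H^*(U_u\cap Y^1,\partial Y;g^1).
\]

\medskip\noindent\emph{Step 3: passage to the face polynomials.}
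The vectors $D_1^1(p_1),\dots,D_k^1(p_k)$ are linearly independent at each point of $Y^1\cap\pi^{-1}(0)$. Indeed, by \eqref{eq:fiber} they are the vectors $Df_j^u(b)$, for some positive $u$ and some common zero $b\in T$ of $f_1^u,\dots,f_{k-1}^u$. If $f_k^u(b)=0$, they are independent by Definition \ref{dfn:ndci}. If not, the first $k-1$ are independent by the same definition, and by \eqref{eq:homog} the form $u$ annihilates them but not the last one.

Now fix $u$ and normalize $|p_j|=1$. For small $\delta$, the Gram determinant of the $D_j^s(p_j)$ is bounded below on $Y^s\cap U_u(\delta)$ by a positive constant independent of $s$. Otherwise it tends to $0$ along a sequence $y_\nu\in Y^{s_\nu}\cap U_u(1/\nu)$. This sequence has a limit point in $\pi^{-1}(0)$ with each $p_j$ supported in $A_j^u$. At that point $L_j^s$ and $D_j^s$ do not depend on $s$, and we contradict the previous paragraph.

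Where the Gram determinant is non-zero, let $\xi_s(y)\in M_\CC^*$ be the solution of least norm of
\[
\langle\xi,D_j^s(p_j)\rangle=-\sum_{v\in A_j\setminus A_j^u}a_{j,v}p_{j,v}\qquad(1\leq j\leq k).
\]
It does not depend on the scaling of the $p_j$, it is smooth in $(s,p_1,\dots,p_k)$, and $|\xi_s|\leq C\delta$ on $Y^s\cap U_u(\delta)$. Along a solution of $z'=\xi_s(e^zy)$, $z(s_0)=0$, the $k$ numbers $\sum_va_{j,v}^se^{\langle z,v\rangle}p_{j,v}$ have derivative $0$. Hence $y\in Y^{s_0}$ implies $e^{z(s)}y\in Y^s$, so the two bounds apply as long as $e^{z(s)}y\in U_u(2\delta)$. Also $g^s(e^{z(s)}y)$ is constant, because $(x^v)_{v\in A_k}$ is a multiple of $p_k$.

As in Proposition \ref{prp:moser}, with $\rho$ chosen for $G$ and all $A_j-A_j$, the solutions starting in $Y^{s_0}\cap U_u(\delta)$ exist on $[0,1]$ for small $\delta$. They give maps $Y^0\cap U_u(\delta)\to Y^1\cap U_u(2\delta)$ and $Y^1\cap U_u(\delta)\to Y^0\cap U_u(2\delta)$ whose composites are inclusions. These maps preserve $\partial Y$ and exchange $g^0$ and $g^1$. Therefore
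\[
H_u\simeq H^*(U_u\cap Y^0,\partial Y;g^0).
\]

\medskip\noindent\emph{Step 4: fixed points.}
Let $d>0$ be the minimum of $u$ on $A_k$, and put
\[
Z_u=\{y\in Y^0\mid g^0(y)=1,\ (p_{j,v})_{v\in A_j^u}\neq0\text{ for all }j\}.
\]
The action of $e^{wu/d}$ preserves $Y^0$ and $\partial Y$, and multiplies $g^0$ by $e^w$. For $y\in Z_u$, each inequality defining the condition $e^{wu/d}y\in U_u(\delta)$ bounds $\re w$ from above, exactly as in Proposition \ref{prp:scale}. So the cover of $U_u(\delta)\cap Y^0$ has the form $\{(y,w)\in Z_u\times\CC\mid\re w<\theta_\delta(y)\}$ with $\theta_\delta$ continuous. Thus $H_u\simeq H^*(Z_u,Z_u\cap\partial Y)$, with the automorphism $e^{2\pi\ii u/d}$ of finite order. Apply Proposition \ref{prp:euler} to $Z_u$ and to $Z_u\cap\partial Y$, and subtract. Since $u$ is primitive, we get
\[
\Lambda_\ell(H_u)=\begin{cases}\chi(Z_u\cap T)&\text{if }d\mid\ell,\\ 0&\text{otherwise.}\end{cases}
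\]

Choose $v_0\in M$ with $\langle u,v_0\rangle=1$. Then $T=\CC^*\times T'$, where $\lambda=x^{v_0}$ is the first coordinate and $T'=\Hom(M\cap u^\perp,\CC^*)$. We have $f_j^u=\lambda^{e_j}q_j$ for Laurent polynomials $q_j$ on $T'$, with $e_k=d$. Hence $Z_u\cap T$ is a $d$-sheeted covering of
\[
\{q_1=\dots=q_{k-1}=0\}\setminus\{q_1=\dots=q_k=0\}\subset T'.
\]
For a linear form $u'$ with $\langle u',v_0\rangle=0$ and $N\gg0$, the form $Nu+u'$ is positive and $\lambda^{e_j}q_j^{u'}=f_j^{Nu+u'}$. By Definition \ref{dfn:ndci}, Theorem \ref{thm:BKK} applies to both of these varieties. Subtracting, we find
\[
\chi(Z_u\cap T)=(-1)^{n-k}\,d\,K(u),
\]
where $K(u)$ is the sum \eqref{eq:K} formed with $P_j=\conv(A_j^u)$.

The number $K(u)$ vanishes unless $P_1+\dots+P_k$ has dimension $n-1$, that is, unless $u$ is one of the $u_i^\Delta$. In that case $d=d_i^\Delta$ and $K(u)=K_i^\Delta$. Finally, a non-empty intersection of two or more of the chosen families $U_u$ is again one of them, and two non-proportional linear forms are constant on its polytopes $P_j$. Their sum then has dimension less than $n-1$, so the intersection contributes nothing in Lemma \ref{lem:MV}. The remaining terms add up to \eqref{eq:goal}, and Theorem \ref{thm:ci} is proved. \qed

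\end{document}
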